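\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\RW}{\operatorname{FJRW}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{LG/CY correspondence:\\ the size of the state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a polynomial factor, how small the orbifold cohomology of a diagonal Calabi--Yau quotient of a weighted hypersurface can be. In $N$ variables the minimum of the total dimension is $N^{N/2+O(1)}$. The lower bound comes from an \emph{uncertainty principle} between two parts of the Landau--Ginzburg state space, and holds whether or not the polynomial is invertible. We also bound the stringy cohomology of every Batyrev hypersurface from below by the Mahler volume of its polytope. Hence neither of the two classical mirror constructions for hypersurfaces produces Hodge diamonds of merely exponential size.
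\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
Classical mirror symmetry pairs Calabi--Yau varieties whose Hodge diamonds differ by a rotation. For hypersurfaces it is a theorem in two large classes of examples. One is Batyrev's class, attached to reflexive polytopes \cite{Bat,BB}. The other is that of Berglund, H\"ubsch and Krawitz \cite{BH,Kr}, where the rotation was proved by Chiodo and Ruan \cite{CR} through the Landau--Ginzburg (LG)/Calabi--Yau (CY) correspondence.

These theorems leave open which diamonds occur. The most basic invariant shared by a mirror pair is the sum $b$ of all the Hodge numbers. At the upper end, Esser, Totaro and Wang \cite{ETW} built weighted hypersurfaces for which $b$ is doubly exponential in the dimension, and conjectured that they are extremal. The lower end has been explored extensively for three-folds, where one reduces $b$ by dividing by finite groups; see \cite{CCM}. We know of no earlier determination of its growth with the dimension.

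The difficulty is that a quotient has two opposite effects. It removes the classes which are not invariant, and it creates twisted sectors. Both effects are measured by alternating sums with heavy cancellation. We show that they cannot make the cohomology small together, and we locate the best compromise.

\smallskip

\noindent\textbf{The Landau--Ginzburg setup.}
Let $W$ be a quasihomogeneous polynomial in $N\ge3$ variables, with an isolated critical point at the origin and with charges adding up to $1$. It defines a Calabi--Yau orbifold $X_W$ of dimension $N-2$. Let $G\subset SL_N(\CC)$ be a group of diagonal symmetries of $W$ containing the grading element $J$, and set $\wt G=G/\langle J\rangle$. We call $(W,G)$ a \emph{CY pair} and write
$$b(W,G)=\dim H^\bullet_{\CR}([X_W/\wt G];\CC)$$
for the total dimension of the Chen--Ruan cohomology. Our main result is

\smallskip

\noindent\textbf{Theorem \ref{thm:main}.}
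\emph{Every CY pair in $N$ variables satisfies
$$b(W,G)\ \ge\ \frac{(N-1)^{(N-1)/2}}{N}.$$
For every $N\ge70$ there is a CY pair with $b(W,G)\le 3N^{\lceil N/2\rceil}$.}

\smallskip

The two bounds differ by a factor $O(N^2)$. The lower bound follows from a more precise statement, Theorem \ref{thm:uncertainty}: the \emph{product} of the number of Neveu--Schwarz sectors and the dimension of the untwisted sector is at least $(N-1)^{N-1}/4N^2$.

The proof is modelled on Berglund--H\"ubsch--Krawitz duality. However, $W$ need not be invertible. We transpose only $N$ of its monomials, which in general define a nonisolated singularity. The CY condition turns out to force the transposed charges to be nonnegative, and this is all that is needed. The examples realizing the upper bound are Fermat hypersurfaces divided by random linear codes.

\smallskip

\noindent\textbf{The toric setup.}
Let $\Delta$ be a reflexive polytope of dimension $d\ge3$, with polar $\Delta^\circ$. Let $b(\Delta)$ be the sum of the stringy Hodge numbers of the associated Calabi--Yau hypersurface, and let $\Vol$ denote normalized lattice volume. Here the role of the uncertainty principle is played by the reverse Santal\'o inequality of Bourgain and Milman \cite{BoMi}.

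\smallskip

\noindent\textbf{Theorem \ref{thm:toric}.}
\emph{There is an absolute constant $c>0$ such that
$$b(\Delta)\ \ge\ \frac1d\bigl(\Vol(\Delta)\Vol(\Delta^\circ)\bigr)^{1/4}\ \ge\ (cd)^{d/4}.$$}

\smallskip

As a consequence, for large $n$ the intersection of $n+1$ quadrics in $\PP^{2n+1}$ is not birational to any variety of either class, and it has no mirror in either class (Corollary \ref{cor:quadrics}).

\begin{rem}
Let us state the limits of these results. They concern the dimension of the state space only, and make no progress on the quantum or categorical forms of the LG/CY correspondence. We prove no bound for arbitrary Calabi--Yau manifolds. In the toric case we fall short of a sharp exponent: the smallest examples we can construct have size $d^{d/2+O(1)}$.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sect:spaces} recalls the state spaces and states the bounds. Section \ref{sect:first} treats Fermat polynomials by hand. Section \ref{sect:main} proves Theorems \ref{thm:uncertainty} and \ref{thm:main}, and Section \ref{sect:toric} proves Theorem \ref{thm:toric}. Section \ref{sect:exa} contains examples and the proof of Corollary \ref{cor:quadrics}.

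\section{The state spaces}\label{sect:spaces}

\subsection{The polynomial and its diagonal symmetries}
The charges $q_1,\dots,q_N$ of $W$ are positive rational numbers such that each monomial $x^m$ of $W$ satisfies $\sum m_iq_i=1$. The grading element is $J=(e^{2\pi iq_1},\dots,e^{2\pi iq_N})$.

\begin{defn}
A \emph{CY pair} $(W,G)$ consists of such a polynomial in $N\ge3$ variables, whose only critical point is the origin and for which
\begin{equation}\label{eq:CY}
q_1+\dots+q_N=1,
\end{equation}
together with a group $G$ of diagonal matrices of determinant $1$ which preserves $W$ and contains $J$.
\end{defn}

Such a group is finite; this will be visible in Step 2 of Section \ref{sect:main}.

\subsection{The Landau--Ginzburg side}
For $g\in G$ let $\CC^N_g$ be the fixed space, $N_g$ its dimension, and $W_g$ the restriction of $W$ to it. The Fan--Jarvis--Ruan--Witten state space \cite{FJR} is
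$$H_{\RW}(W,G)=\bigoplus_{g\in G}\Hcal_g,\qquad
\Hcal_g=H^{N_g}(\CC^N_g,\{\operatorname{Re}W_g\gg0\};\CC)^G.$$
The theorem of Chiodo and Ruan \cite{CR} is a bigraded isomorphism between this space and $H^\bullet_{\CR}([X_W/\wt G];\CC)$. In particular,
\begin{equation}\label{eq:LGCY}
b(W,G)=\sum_{g\in G}\dim\Hcal_g .
\end{equation}

We single out two parts of this sum. If $N_g=0$, the sector $\Hcal_g$ is one-dimensional and is called \emph{Neveu--Schwarz}. Let $\nu(W,G)$ be the number of these sectors. On the CY side it counts the powers of the hyperplane class on all the sectors of the orbifold \cite{CR}.

At the other extreme, set $u(W,G)=\dim\Hcal_1$. By the theory of the Milnor fibre,
\begin{equation}\label{eq:milnor}
\Hcal_1\cong H^{N-1}(\{W=1\};\CC)^G\cong\bigl(\Omega^N/dW\wedge\Omega^{N-1}\bigr)^G .
\end{equation}
The Koszul resolution of the last space shows that $u(W,G)$ depends only on $G$ and on the charges.

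\subsection{The toric side}\label{sect:toricside}
Faces of a polytope include the empty face, of dimension $-1$. For faces $F\le P$, we write $P/F$ for a polytope whose face lattice is the interval $[F,P]$. Its dimension is $\dim P-\dim F-1$.

Stanley's toric polynomials are defined by $g(\varnothing;t)=1$ and, for $\dim P=e\ge0$, by
\begin{align*}
h(P;t)&=\sum_{i=0}^e h_it^i=\sum_{F<P}g(F;t)(t-1)^{e-1-\dim F},\\
g(P;t)&=\sum_{0\le i\le e/2}(h_i-h_{i-1})t^i ,\qquad h_{-1}=0.
\end{align*}
For rational polytopes the following facts hold.
\begin{itemize}
\item[(T1)] We have $h_i=h_{e-i}$ and $1=h_0\le h_1\le\dots\le h_{\lfloor e/2\rfloor}$. If $e\ge1$, the number of vertices is $h_1+e$ \cite{St87}.
\item[(T2)] For each face $F$ we have $g(P;t)\ge g(F;t)\,g(P/F;t)$, coefficient by coefficient \cite{BrM}.
\end{itemize}

For a lattice polytope $P$, let $h^*(P;t)$ be its Ehrhart series multiplied by $(1-t)^{\dim P+1}$, with $h^*(\varnothing;t)=1$. Thus $h^*(P;1)=\Vol(P)$. Stanley's local $h^*$-polynomial $\ell(P;t)$ \cite{St92} is defined recursively by
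\begin{equation}\label{eq:local}
h^*(P;t)=\sum_{F\le P}\ell(F;t)\,g(P/F;t).
\end{equation}
It is the polynomial $\wt S$ of Borisov and Mavlyutov, and its coefficients are nonnegative \cite{BM}. We write $g(P)$, $h(P)$ and $\ell(P)$ for the values at $t=1$.

Let $\Delta$ be reflexive, and let $F^\circ\le\Delta^\circ$ be the face dual to $F\le\Delta$. The faces dual to $\varnothing$ and to the whole polytope are the whole polar and $\varnothing$. The stringy $E$-function of a nondegenerate Calabi--Yau hypersurface with Newton polytope $\Delta$ is \cite{BB,BM}
$$\frac1{xy}\sum_{F\le\Delta}(-x)^{\dim F+1}\,\ell(F;x^{-1}y)\,\ell(F^\circ;xy).$$
Every monomial $x^py^q$ occurs here with the sign $(-1)^{p+q}$, so nothing cancels. Keeping only the two extreme faces gives
\begin{equation}\label{eq:bDelta}
b(\Delta)\ \ge\ \ell(\Delta)+\ell(\Delta^\circ).
\end{equation}

\subsection{The bounds}

\begin{thm}\label{thm:uncertainty}
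Every CY pair in $N$ variables satisfies
$$\nu(W,G)\ge\frac{|G|}{2N}\qquad\text{and}\qquad u(W,G)\ge\frac{(N-1)^{N-1}}{2N\,|G|}.$$
\end{thm}

\begin{thm}\label{thm:main}
Every CY pair in $N$ variables satisfies
$$b(W,G)\ \ge\ \frac{(N-1)^{(N-1)/2}}{N}.$$
For every $N\ge70$ there is a CY pair with $b(W,G)\le 3N^{\lceil N/2\rceil}$.
\end{thm}

\begin{thm}\label{thm:toric}
There is an absolute constant $c>0$ such that every reflexive polytope of dimension $d\ge3$ satisfies
$$b(\Delta)\ \ge\ \frac1d\bigl(\Vol(\Delta)\Vol(\Delta^\circ)\bigr)^{1/4}\ \ge\ (cd)^{d/4}.$$
\end{thm}

\begin{cor}\label{cor:quadrics}
Let $Y\subset\PP^{2n+1}$ be a smooth complete intersection of $n+1$ quadrics, with $n$ sufficiently large. Then $Y$ is not birational to $X_W/\wt G$ for any CY pair, nor to any Batyrev hypersurface. None of these varieties has the rotated Hodge diamond of $Y$.
\end{cor}

\section{A first approach}\label{sect:first}
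For Fermat polynomials the problem is one about linear codes. A similar dictionary is used for lattice simplices in \cite{BaHo}.

\begin{exa}[Fermat polynomials]\label{exa:fermat}
Let $W=x_1^N+\dots+x_N^N$. Identify its diagonal symmetries with $(\ZZ/N)^N$, equipped with the standard pairing, so that $J$ becomes $\one=(1,\dots,1)$. A subgroup $G$ gives a CY pair exactly when $\one$ lies both in $G$ and in $G^\perp$.

Before taking invariants, the sector of $g$ has the basis
$$\bigwedge_{i\,:\,g_i=0}x_i^{\theta_i-1}dx_i,\qquad 0<\theta_i<N.$$
Extend $\theta$ by zero to the other coordinates. The form is $G$-invariant if and only if $\theta\in G^\perp$. Call two vectors \emph{complementary} if in each coordinate exactly one of them vanishes. By \eqref{eq:LGCY},
\begin{equation}\label{eq:codes}
b(W,G)=\#\{(g,\theta)\in G\times G^\perp\mid g,\theta\text{ complementary}\}.
\end{equation}
The pairs with $\theta=0$ are counted by $\nu(W,G)$, and those with $g=0$ by $u(W,G)$. We call the other pairs \emph{mixed}. Since $|G|\,|G^\perp|=N^N$, one expects the minimum to be near $N^{N/2}$.
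\end{exa}

\begin{exa}[Reed--Solomon codes]\label{exa:RS}
Let $N=p$ be an odd prime, and index the coordinates by $\FF_p$. For $0<k<p$, let $G_k$ consist of the polynomial functions of degree less than $k$. Then $G_k^\perp=G_{p-k}$, and both codes contain $\one$.

A nonzero element of $G_k$ and a nonzero element of $G_{p-k}$ have at most $p-2$ zeros between them. Hence there are no mixed pairs, and $k=(p-1)/2$ gives $b\le2p^{(p+1)/2}$.
\end{exa}

\begin{exa}[few Neveu--Schwarz sectors]
In the previous example take $k=2$. The only affine functions without a zero are the nonzero constants, so $\nu=p-1$ while $|G_2|=p^2$. Thus the factor of order $N$ in the first inequality of Theorem \ref{thm:uncertainty} cannot be removed.
\end{exa}

\section{Proof of the main result: an uncertainty principle}\label{sect:main}
There are five steps. We count the Neveu--Schwarz sectors (Step 1). We select $N$ monomials of $W$ and transpose them (Step 2). The dual group then gives many invariant forms (Step 3), which are independent in cohomology (Step 4). Finally we construct the small examples (Step 5).

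\medskip

\paragraph{Step 1: \emph{Neveu--Schwarz sectors}.}
We use an inequality of Bonferroni type.

\begin{lem}\label{lem:cover}
Let $\chi_1,\dots,\chi_k$, with $k\ge2$, be characters of a finite abelian group $A$. Suppose that their orders $o_i$ satisfy $\sum 1/o_i\le1$. Then at least $|A|/2k$ elements of $A$ lie in none of their kernels.
\end{lem}

\begin{proof}
Set $s=\sum1/o_i$, and note that all $o_i$ are at least $2$. For $a\in A$ let $z(a)$ be the number of kernels containing $a$. The function
$$1-z+\frac{z(z-1)}k=(1-z)\Bigl(1-\frac zk\Bigr)$$
equals $1$ at $z=0$ and is nonpositive for $1\le z\le k$. So its average over $A$ bounds the required proportion from below.

The average of $z$ is $s$. The intersection of two kernels has index at most $o_io_j$, so the average of $z(z-1)$ is at least
$$\sum_{i\ne j}\frac1{o_io_j}\ge s^2-\frac s2 .$$
The proportion is therefore at least
$$1-s+\frac{s^2-s/2}k=\frac1{2k}+(1-s)\Bigl(1-\frac{s+1/2}k\Bigr)\ge\frac1{2k}.\qedhere$$
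\end{proof}

The $i$th coordinate character of $G$ takes the value $e^{2\pi iq_i}$ on $J$, so its order is at least $1/q_i$. By \eqref{eq:CY} the lemma applies, and it gives
\begin{equation}\label{eq:nu}
\nu(W,G)\ge|G|/2N .
\end{equation}

\medskip

\paragraph{Step 2: \emph{the skeleton and its transpose}.}
The $x_i$-axis is not contained in the critical locus. Hence $W$ contains a monomial $x_i^{a_i}$, or a monomial $x_i^{a_i}x_j$ with $j\ne i$. Choose one for each $i$, and write $i\to j$ in the second case. This is a \emph{skeleton} of $W$ in the sense of Kreuzer and Skarke \cite{KS}.

Since $N\ge3$, condition \eqref{eq:CY} excludes $q_i=1$ and $q_i+q_j=1$. So $a_i\ge2$ for all $i$. Let $E$ be the matrix whose $i$th row is the exponent vector of the $i$th chosen monomial, and let $W_0$ be the sum of these monomials. If $q$ is the column of charges, all entries of $Eq$ equal $1$. Explicitly,
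\begin{equation}\label{eq:ai}
\frac1{a_i}=\frac{q_i}{1-q_j}\ \text{ if } i\to j,\qquad \frac1{a_i}=q_i\ \text{ otherwise.}
\end{equation}

\begin{lem}\label{lem:det}
We have $\det E\ge(N-1)^{N-1}$.
\end{lem}

\begin{proof}
Say $q_1$ is the largest charge. By \eqref{eq:ai} and \eqref{eq:CY},
$$\sum_{i>1}\frac1{a_i}\le\sum_{i>1}\frac{q_i}{1-q_1}=1 .$$
The inequality of the means gives $\prod_i a_i\ge2(N-1)^{N-1}$. We also get $\sum_i1/a_i\le3/2$.

At most one arrow leaves each index, so the oriented cycles $C$ are disjoint. Expanding the determinant,
$$\det E=\prod_ia_i\cdot\prod_C\Bigl(1-(-1)^{|C|}\prod_{i\in C}\frac1{a_i}\Bigr).$$
Since $|C|\ge2$ and $a_i\ge2$, we have $\prod_{i\in C}1/a_i\le\frac14\sum_{i\in C}1/a_i$. Hence the product over the cycles is at least $1-3/8$, which exceeds $1/2$.
\end{proof}

In particular $E$ is invertible. As $G$ preserves the monomials of $W_0$, it is finite. Define the \emph{transposed charges} as the row vector $p$ with $pE=\one$, that is,
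\begin{equation}\label{eq:p}
a_jp_j+\sum_{i\to j}p_i=1\qquad(j=1,\dots,N).
\end{equation}
The next lemma is close to Skarke's observation \cite{Sk} that the Newton polytope of a nondegenerate Calabi--Yau weight system has an interior point.

\begin{lem}\label{lem:p}
We have $0\le p_j\le1/2$ and $\sum p_j=1$.
\end{lem}

\begin{proof}
First, $\sum p_j=pEq=\sum q_j=1$. Next, by \eqref{eq:ai} and \eqref{eq:CY},
$$\sum_{i\to j}\frac1{a_i}=\sum_{i\to j}\frac{q_i}{1-q_j}\le1 .$$
Therefore the map with components $(1-\sum_{i\to j}y_i)/a_j$ sends the box $\prod_j[0,1/a_j]$ to itself. It has a fixed point there by Brouwer's theorem. A fixed point solves \eqref{eq:p}, so it equals $p$.
\end{proof}

\medskip

\paragraph{Step 3: \emph{the dual group}.}
Let $M\subset\ZZ^N$ be the lattice of row vectors $m$ for which $x^m$ is $G$-invariant. It has index $|G|$ and contains the rows of $E$. It also contains $\one$, because $G\subset SL_N(\CC)$. As in \cite{Kr}, set
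$$G^\vee=ME^{-1}/\ZZ^N\subset(\RR/\ZZ)^N.$$
This group has order $\det E/|G|$ and contains $p$. We represent its elements by vectors $\theta\in[0,1)^N$.

Let $I=\{j\mid p_j>0\}$; by Lemma \ref{lem:p} it has at least two elements. For $j\in I$ the character $\theta\mapsto e^{2\pi i\theta_j}$ has order at least $1/p_j$. By Lemmas \ref{lem:cover} and \ref{lem:p}, the set
$$\Theta=\{\theta\in G^\vee\mid\theta_j>0\text{ for all }j\in I\}$$
has at least $\det E/(2N|G|)$ elements.

For $\theta\in\Theta$ put $m=\theta E\in M$, so that
$$m_j=a_j\theta_j+\sum_{i\to j}\theta_i .$$
This integer is positive for $j\in I$. It is also positive for $j\notin I$, since \eqref{eq:p} then provides an index $i\in I$ with $i\to j$. Hence
$$\omega_\theta=x^{m}\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_N}{x_N}$$
is a $G$-invariant form which is regular on all of $\CC^N$.

\medskip

\paragraph{Step 4: \emph{the untwisted sector}.}
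For a function $f$ and an $N$-form $\omega$, we denote by $\omega/df$ the Gelfand--Leray form on $\{f=1\}$. Let $T=(\CC^\times)^N$.

\begin{lem}\label{lem:indep}
The forms $\omega_\theta/dW_0$, for $\theta\in\Theta$, are linearly independent in $H^{N-1}(\{W_0=1\}\cap T;\CC)$.
\end{lem}

\begin{proof}
Let $D=\det E$ and $f=z_1^D+\dots+z_N^D$. The integer matrix $DE^{-1}$ defines an isogeny $T\to T$, $z\mapsto x$, under which $W_0$ pulls back to $f$. The form $\omega_\theta/dW_0$ pulls back to a nonzero multiple of
$$\eta_\theta=z^{D\theta}\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_N}{z_N}\Big/df .$$
These forms transform by distinct characters of $\mu_D^N$. So it suffices to show that $\eta_\theta$ is not exact on $\Phi\cap T$, where $\Phi=\{f=1\}$. We prove this for every nonzero $\theta\in[0,1)^N$ with $D\theta\in\ZZ^N$, in any number of variables.

Suppose first that all $\theta_i$ are positive. Then $\eta_\theta$ belongs to the standard monomial basis of the reduced cohomology of the Fermat Milnor fibre $\Phi$, and every factor $\mu_D$ acts nontrivially on it. The cohomology of the pair $(\Phi,\Phi\cap T)$ is built from that of the coordinate strata. On each stratum some factor $\mu_D$ acts trivially. So the character of $\eta_\theta$ does not occur in the cohomology of the pair, and the class remains nonzero on $\Phi\cap T$.

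In general, take the iterated residue along the divisors $z_i=0$ for which $\theta_i=0$. Up to sign, the result is the analogous form in the remaining variables. It is not exact by the first case, so neither is $\eta_\theta$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:uncertainty}.}
The first inequality is \eqref{eq:nu}. For the second, consider $W_t=W_0+tW$. This polynomial is $G$-invariant and has the same charges as $W$. Having an isolated critical point is a Zariski open condition on the pencil, and it holds at $t=\infty$. So it holds for all small $t\ne0$, and for such $t$ we have $u(W_t,G)=u(W,G)$.

By Lemma \ref{lem:indep} there are compact cycles in $\{W_0=1\}\cap T$ on which the forms $\omega_\theta/dW_0$ have an invertible period matrix. The function $W_0$ is a submersion along $\{W_0=1\}$. Hence these cycles deform to cycles in $\{W_t=1\}$ for small $t$, and the periods of the forms $\omega_\theta/dW_t$ vary continuously. The period matrix therefore stays invertible.

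By Step 3 these forms are $G$-invariant and regular on the whole of $\{W_t=1\}$. Now \eqref{eq:milnor} and Lemma \ref{lem:det} give
$$u(W,G)\ge|\Theta|\ge\frac{\det E}{2N|G|}\ge\frac{(N-1)^{N-1}}{2N|G|}.$$
\qed

The lower bound in Theorem \ref{thm:main} follows at once, because \eqref{eq:LGCY} gives $b\ge\nu+u\ge2\sqrt{\nu u}$.

\medskip

\paragraph{Step 5: \emph{small state spaces}.}
We take $W$ as in Example \ref{exa:fermat}, with $N\ge70$, and choose $G$ by the averaging argument familiar from coding theory.

The $\ZZ/N$-module $Q=\one^\perp/\langle\one\rangle$ is free of rank $r=N-2$ and inherits a perfect pairing. Put $k=\lfloor r/2\rfloor$, and choose $e_1,\dots,e_k\in Q$ uniformly and independently. They form part of a basis with probability
$$\prod_{p\mid N}\ \prod_{j=r-k+1}^r(1-p^{-j})\ \ge\ 1-\sum_{p}\sum_{j\ge3}p^{-j}\ >\ \frac12,$$
where $p$ now runs over primes. We condition on this event, and let $G\subset\one^\perp$ be the preimage of their span. Then $(W,G)$ is a CY pair, with
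$$|G|=N^{\lfloor N/2\rfloor},\qquad|G^\perp|=N^{\lceil N/2\rceil}.$$
The pairs in \eqref{eq:codes} which are not mixed thus number at most $2N^{\lceil N/2\rceil}$.

Let $g,\theta\in\one^\perp$ be nonzero complementary vectors, and let $v,w$ be the orders of their classes $\bar g,\bar\theta\in Q$. The vector $vg$ is a multiple of $\one$ and has a zero coordinate, so $vg=0$. Likewise $w\theta=0$. Hence $v,w\ge2$, and there are at most $(v+w-2)^N$ such pairs for given $v,w$.

If $g\in G$, then $\bar g=\sum c_ie_i$ for one of the at most $v^k$ vectors $c\in(\ZZ/N)^k$ of order $v$. Fix $c$. After a change of basis in $(\ZZ/N)^k$, which does not affect the distribution, we may assume $c=(N/v,0,\dots,0)$. Before conditioning, the event $\bar g=(N/v)e_1$ has probability $v^{-r}$. Independently, $e_2,\dots,e_k$ are orthogonal to $\bar\theta$ with probability $w^{1-k}$. So, after conditioning, $(g,\theta)$ lies in $G\times G^\perp$ with probability at most
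$$2\,v^{k-r}w^{1-k}\le2N^{7/2}(vw)^{-N/2}.$$

The function $(v+w-2)^2/vw$ is convex in each variable. Evaluating it at the corners of $[2,N]^2$ shows that it is at most $N/2$ on this square. Summing over $v$ and $w$, the expected number of mixed pairs is at most
$$2N^{11/2}(N/2)^{N/2}.$$
For $N\ge70$ this is at most $N^{N/2}$. Some $G$ therefore satisfies $b(W,G)\le3N^{\lceil N/2\rceil}$, and Theorem \ref{thm:main} is proved. \qed

\section{Proof of the toric bound}\label{sect:toric}
By \eqref{eq:bDelta} we have to bound $\Vol(\Delta)$ in terms of local $h^*$-polynomials. No such bound exists for general lattice polytopes, since $\ell(P)$ vanishes for polytopes of arbitrarily large volume; see \cite{BKN}. We use reflexivity twice.

A \emph{ridge} is a face of codimension two. Throughout we write $L=\ell(\Delta)$ and $L^\circ=\ell(\Delta^\circ)$. The definitions and (T1) give, for $\dim P=e\ge0$,
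\begin{equation}\label{eq:gh}
g(P)=h_{\lfloor e/2\rfloor},\qquad h(P)=\sum_{F\text{ facet of }P}g(F)\ \le\ (e+1)\,g(P).
\end{equation}

\medskip

\paragraph{Step 1: \emph{the ridges are large}.}
The following inequality, of Kawamata--Miyaoka type, replaces Lemma \ref{lem:cover}.

\begin{lem}\label{lem:ridge}
We have $\Vol(\Delta)\le4\sum_R\Vol(R)$, where $R$ runs over the ridges of $\Delta$.
\end{lem}

\begin{proof}
Let $V=\Vol(\Delta)$, and let $V_i$ be the volumes of the facets $A_i$. Each facet is at lattice distance one from the origin, so $\sum V_i=V$. Since the origin is interior, some vertex is at lattice distance at least two from $A_i$. The pyramid with this apex shows that $V_i\le V/2$.

Take a projective simplicial refinement of the normal fan with no new rays. Let $D_i$ be its toric divisors. Then $H=\sum D_i$ is nef, with $H^d=V$ and $D_iH^{d-1}=V_i$.

For $i\ne j$, the cycle $D_iD_j$ is zero or an orbit closure divided by a positive integer. The degree of $H^{d-2}$ on that orbit closure is the $(d-2)$-dimensional normalized volume of $A_i\cap A_j$. Hence
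$$\sum_{i<j}D_iD_jH^{d-2}\le\sum_R\Vol(R).$$
The Hodge index theorem gives $D_i^2H^{d-2}\le V_i^2/V\le V_i/2$. Expanding $V=(\sum D_i)^2H^{d-2}$ now yields $V\le V/2+2\sum_R\Vol(R)$.
\end{proof}

\medskip

\paragraph{Step 2: \emph{the faces seen by $L$}.}

\begin{lem}\label{lem:L}
We have
$$L=\sum_{F<\Delta}\ell(F)\bigl(h(\Delta/F)-g(\Delta/F)\bigr).$$
\end{lem}

\begin{proof}
By reflexivity, each lattice point lies on the boundary of exactly one dilate $k\Delta$ with $k\ge0$ an integer; we count the origin for $k=0$. So $(1-t)$ times the Ehrhart series of $\Delta$ is the Ehrhart series of its boundary. Inclusion--exclusion over the proper faces turns this into
$$h^*(\Delta;t)=\sum_{A<\Delta}h^*(A;t)(t-1)^{d-1-\dim A}.$$
Substitute \eqref{eq:local} for each $h^*(A;t)$. By the definition of the toric $h$-polynomial, the right side becomes $\sum_{F<\Delta}\ell(F;t)h(\Delta/F;t)$. Compare with \eqref{eq:local} for $\Delta$, and set $t=1$.
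\end{proof}

All terms in the lemma are nonnegative. If $F$ has codimension at least two, then $\dim\Delta/F\ge1$, and so $h(\Delta/F)-g(\Delta/F)\ge1$. Since $\ell(\varnothing)=1$, we get
\begin{equation}\label{eq:sumell}
\sum_{0\le\dim F\le d-2}\ell(F)\le L-1 .
\end{equation}

Next put $m=\lfloor(d-1)/2\rfloor$. The term $F=\varnothing$ alone gives $L\ge h_{d-m}(\Delta)=h_m(\Delta)$. This has two consequences.

First, let $F$ be a nonempty proper face. The $g$-polynomials of $F$ and of $\Delta/F$ have degree at most $m$. By (T2) their coefficients are bounded by those of $g(\Delta;t)$, whose sum up to degree $m$ is $h_m(\Delta)$. Hence
\begin{equation}\label{eq:gL}
g(F)\le L,\qquad g(\Delta/F)\le L .
\end{equation}

Second, $m\ge1$, so by (T1) the polytope $\Delta$ has at most $L+d$ vertices. Applied to $\Delta^\circ$, this says that $\Delta$ has at most $L^\circ+d$ facets.

\medskip

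\paragraph{Step 3: \emph{the Mahler volume}.}
Every ridge lies in exactly two facets. In the following sums $A$ runs over the facets, and $F$ over the faces of codimension at least two, including $\varnothing$. By \eqref{eq:local} and \eqref{eq:gh},
\begin{align*}
2\sum_R\Vol(R)&=\sum_A\sum_{R<A}\sum_{F\le R}\ell(F)\,g(R/F)
=\sum_F\ell(F)\sum_{A>F}h(A/F)\\
&\le d\sum_F\ell(F)\sum_{A>F}g(A/F)=d\sum_F\ell(F)\,h(\Delta/F).
\end{align*}

For $F\ne\varnothing$, \eqref{eq:gh} and \eqref{eq:gL} give $h(\Delta/F)\le dL$. For $F=\varnothing$ they give $h(\Delta)\le(L^\circ+d)L$. Lemma \ref{lem:ridge} and \eqref{eq:sumell} now yield
$$\Vol(\Delta)\le2d\bigl(dL(L-1)+(L^\circ+d)L\bigr)\le2d^2L(L+L^\circ).$$
Multiply by the same inequality for $\Delta^\circ$. Using \eqref{eq:bDelta}, we find
$$\Vol(\Delta)\Vol(\Delta^\circ)\le4d^4LL^\circ(L+L^\circ)^2\le d^4\,b(\Delta)^4 .$$
This is the first inequality of Theorem \ref{thm:toric}.

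The theorem of Bourgain and Milman \cite{BoMi} provides an absolute constant $c_0>0$ with the following property. For any convex body in $\RR^d$ with the origin in its interior, the product of the Euclidean volumes of the body and of its polar is at least $(c_0/d)^d$. Normalized volumes are $d!$ times larger, so
$$\Vol(\Delta)\Vol(\Delta^\circ)\ge(d!)^2(c_0/d)^d\ge(c_0d/e^2)^d .$$
The factor $1/d$ is absorbed by decreasing the constant. \qed

\section{Examples}\label{sect:exa}

\begin{exa}[the quintic]
For the Fermat quintic with $G=\langle J\rangle$ we have $\nu=4$ and $u=204$. The code $G_2$ of Example \ref{exa:RS} gives $\nu=4$ and $u=44$. The second number counts the $4$ nonzero constants and the $40$ irreducible quadratics over $\FF_5$. So $b=48$, as expected for the free quotient with $(h^{1,1},h^{2,1})=(1,21)$.

We can also test Lemma \ref{lem:L} on the Newton polytope of the quintic. The empty face contributes $5-1$. Each of the ten edges contributes $4(3-1)$, and each of the ten triangles contributes $12(2-1)$. Vertices and facets contribute nothing. The total is again $204$.
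\end{exa}

\begin{exa}[a noninvertible polynomial]
Let
$$W=x_1^2+x_2^2x_1+x_3^2x_1+2x_2^2x_3^2,$$
with charges $(\frac12,\frac14,\frac14)$ and $G=\langle J\rangle$. The first three monomials form the only skeleton, and their sum has a nonisolated singularity. We find $\det E=8$ and $p=(0,\frac12,\frac12)$, so a transposed charge can indeed vanish. Here $G^\vee=\{0,p\}$ has no element with all coordinates nonzero. Nevertheless $\Theta=\{p\}$, and $\omega_p=dx_1\wedge dx_2\wedge dx_3$. This is why Step 3 of Section \ref{sect:main} imposes conditions only on the indices in $I$.
\end{exa}

\begin{exa}[intersections of quadrics]
We conclude by proving Corollary \ref{cor:quadrics}. The variety $Y$ is Calabi--Yau of dimension $n$. Its Euler number is the coefficient of $z^n$ in
$$2^{n+1}(1+z)^{2n+2}(1+2z)^{-n-1}.$$
Cauchy's estimate on the circle $|z|=1/4$ bounds its absolute value by $25^{n+1}$. By the Lefschetz theorem, the total Betti number of $Y$ is at most $25^{n+1}+2n+2$. For large $n$ this is smaller than the bounds of Theorems \ref{thm:main} and \ref{thm:toric}, with $N=n+2$ and $d=n+1$. This proves the statement about the rotated diamond.

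Birational varieties with canonical singularities and trivial canonical class have the same stringy Hodge numbers \cite{Bat98}. The orbifold $[X_W/\wt G]$ is Gorenstein and has no isotropy in codimension one \cite{CR}. So the stringy Hodge numbers of its coarse space are its Chen--Ruan Hodge numbers \cite{Ya}. This proves the birational statement.
\end{exa}

\end{document}
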